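\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url,hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\mapper}{\mathrm{M}}
\newcommand{\reeb}{\mathrm{R}}
\newcommand{\hf}{\hat f}
\newcommand{\Nor}{\mathsf{N}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\dgh}{d_{\rm GH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Reeb spaces of noisy high-dimensional data\\ can be inferred from quasi-polynomially many samples}
\author{Claude}
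\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mapper is mostly applied to noisy data with many coordinates. Its statistical guarantees, however, ask for a sample that is dense in the underlying space, and so for a sample size that is exponential in the dimension of this space. The same obstacle appears when the filter takes its values in a space of high-dimensional probability distributions.

In this article, we remove this exponential dependence for data with Gaussian noise. The clusters lying above each filter value are modeled as Lipschitz images of a Gaussian vector, of arbitrary shape and of arbitrary dimension in $\R^D$. They only have to be distinguishable at the scale of the noise. We show that the Reeb space can then be estimated in the Gromov-Hausdorff distance from $\exp(O(\log^4D))$ observations, and that every estimator needs $\exp(\Omega(\log^2D))$ of them. The proof rests on a result of independent interest: the laws of $T(\xi)+Z$, where $\xi$ and $Z$ are Gaussian and $T$ is any Lipschitz map, have quasi-polynomial metric entropy in total variation, even when $\xi$ has as many coordinates as the data. We finally apply this result to the Reeb space of a high-dimensional conditional distribution observed through single realizations.
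\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Reeb space} of a function, called the \emph{filter}, is obtained by contracting every connected component of every level set to a point. The \emph{Mapper}~\cite{Singh} approximates it from data: the observations are grouped according to their filter values, each group is clustered, and overlapping clusters are connected. The appeal of this construction is that its output has the dimension of the filter, however large the dimension of the data may be.

The statistical theory of Mapper does not reflect this. Convergence to the Reeb space is known for continuous domains~\cite{Dey,Munch}, and for samples with scalar filters~\cite{Brown,CMO,Pegoraro}. Carri\`ere and Michel~\cite{CM} gave risk bounds for multivariate, metric-valued and estimated filters. In all of these statistical results, connectivity is read from a neighborhood graph or from a kernel density estimate. The resulting error decreases like $n^{-O(1/d)}$, where $d$ is the dimension of the sampled space, so that nothing is guaranteed before $n$ is exponential in $d$. A second curse of dimensionality is pointed out in~\cite[Section~4.2]{CM}. There, the natural filter is the conditional law of a response given the data point. Its Reeb space is judged difficult to infer, especially in high dimension, and the filter is replaced by a mean or a histogram.

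The tools available for the clustering step leave the same gap. High-dimensional clusters can be recovered from few samples when their means are separated and they satisfy a Poincar\'e inequality~\cite{KSS,LiuLi}, and quadratic classifiers separate certain log-concave mixtures~\cite{BX}. General nonparametric mixtures are identifiable under separation conditions~\cite{Aragam}, but one must first estimate their density. For a distribution convolved with Gaussian noise, the bounds of~\cite{Saha} are exponential in the ambient dimension. Those of~\cite{Chae} for noisy generative models are exponential in the number of latent variables on which the generator, or each of its building blocks, depends. Gatmiry, Kelner and Lee~\cite{GKL} obtained quasi-polynomial bounds when the noiseless distribution is covered by polynomially many balls of constant radius. For a manifold, their exponent grows with its intrinsic dimension.\\

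\textbf{Contributions.} We show that, in the presence of Gaussian noise, neither the shape nor the dimension of the clusters has to be restricted.
\begin{itemize}
\item We prove that the Reeb space of a noisy point cloud in $\R^D$ can be estimated from $\exp(O(\log^4D))$ observations (Theorem~\ref{th:main}). The clusters are Lipschitz images of a Gaussian vector. They may have diameter of order $\sqrt D$, while the separation that we require does not depend on $D$. We also prove that $\exp(\Omega(\log^2D))$ observations are necessary (Theorem~\ref{th:lower}), so the sample complexity is quasi-polynomial and not polynomial.
\item We bound the metric entropy of all noisy Lipschitz generative models in total variation (Theorem~\ref{th:entropy}). To our knowledge, this gives the first bound for learning this class that is subexponential in the latent dimension.
\item We estimate the Reeb space of the conditional law itself, in the Prokhorov or the total variation metric, from a number of single realizations that is quasi-polynomial in the dimension of the response (Theorem~\ref{th:cond}).
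\end{itemize}
These results concern sample sizes. Our estimators search through large finite lists, and we do not claim that they are computationally efficient.

Section~\ref{sec:background} gathers the definitions. The estimator, its risk bound, the entropy bound and the lower bound are presented in Section~\ref{sec:estim}. Conditional distributions are treated in Section~\ref{sec:cond}, and open questions in Section~\ref{sec:conc}. The main proofs are in Appendix~\ref{app}.

\section{Background on Reeb spaces and Mappers}\label{sec:background}

In this section, we define the objects to be estimated, the distance used to compare them, and the class of distributions that we consider. Balls $B(x,u)$ are closed, $|\cdot|$ is the Euclidean norm, $\Nor_d$ is the standard Gaussian law on $\R^d$, and $\TV(\alpha,\alpha')=\sup_S|\alpha(S)-\alpha'(S)|$.

\subsection{Reeb spaces and Mappers}

Let $\X$ be a compact, locally path-connected metric space, and let $f:\X\to\Z$ be a continuous map to a metric space $(\Z,d_\Z)$.

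\begin{definition}
The \emph{Reeb space} $\reeb_f(\X)$ is the quotient of $\X$ whose points are the connected components of the level sets of $f$. Given an open cover $\U$ of $f(\X)$, the \emph{Mapper} $\mapper_{f,\U}(\X)$ is the nerve of the family of connected components of the sets $f^{-1}(U)$, $U\in\U$. Each node $v$ coming from $U$ carries a label $z_v\in U$.
\end{definition}

\textbf{Point clouds.} For a filter defined on the vertices of a finite graph, the cover need not be open, and the nodes are the components of the subgraphs induced by the sets $f^{-1}(U)$.

\subsection{The filter-based pseudometric}

Following~\cite{Bauer,CM,Dey}, we let
$$d_f(x,x')=\inf\{\diam\, f(\gamma)\,:\,\gamma\text{ is a path from $x$ to $x'$ in }\X\}\in[0,\infty].$$
This pseudometric vanishes exactly on the pairs that are identified in $\reeb_f(\X)$, so we do not distinguish $\reeb_f(\X)$ from $(\X,d_f)$. The distance between two nodes of a Mapper is the infimum, over the walks that join them, of the diameter of the labels along the walk. The Gromov-Hausdorff distance $\dgh$ is half of the least distortion of a correspondence, with the convention $|\infty-\infty|=0$. The next statement is due to Dey, M\'emoli and Wang~\cite{Dey}, with a different constant.

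\begin{proposition}\label{prop:mapper}
If all elements of $\U$ have diameter at most $r$, then $\dgh(\mapper_{f,\U}(\X),\reeb_f(\X))\le r$.
\end{proposition}

\begin{proof}
Relate each point to the nodes that contain it. Nodes are open and path-connected. Hence a path in $\X$ is covered by a walk whose nodes all meet it, and the labels of this walk are within $r$ of the values of $f$ on the path. Conversely, the union of the nodes of a walk is path-connected, and $f$ stays within $r$ of the labels on it. The distortion is therefore at most $2r$.
\end{proof}

\subsection{Noisy Lipschitz laws}

We choose the unit of length so that the noise has variance one in each coordinate.

\begin{definition}
For $D\ge2$ and $L\ge1$, let $\G=\G(D,L)$ be the set of laws of $T(\xi)+Z$, where $\xi\sim\Nor_{2D}$ and $Z\sim\Nor_D$ are independent, and $T:\R^{2D}\to\R^D$ is any $L$-Lipschitz map with $|T(0)|\le D$.
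\end{definition}

This is the model of a variational autoencoder with an arbitrary Lipschitz decoder. The noiseless law can be singular or multimodal, and its support can have any dimension up to $D$. Since $T$ may ignore coordinates, smaller latent spaces are included. The spare coordinates can also absorb the excess of an unknown noise covariance $\Sigma$ with $I\preceq\Sigma\preceq L^2I$, at the cost of a constant factor in $L$.

We select among finitely many laws with the minimum distance estimator of Yatracos.

\begin{proposition}[\cite{Yatracos}, see also~\cite{DL}]\label{prop:select}
Let $p_1,\dots,p_N$ be densities, and let $Y_1,\dots,Y_n$ be independent, with average law $\bar p$ and empirical measure $P_n$. Let $\hat p$ minimize $\max_S|p_l(S)-P_n(S)|$ over $l$, where $S$ ranges over the sets $\{p_i>p_j\}$. Then, with probability at least $1-2N^2e^{-2n\tau^2}$,
$$\TV(\hat p,\bar p)\le3\min_l\TV(p_l,\bar p)+2\tau.$$
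\end{proposition}

The usual proof only applies Hoeffding's inequality to these sets, so the $Y_i$ need not have the same law.

\section{Reeb space inference}\label{sec:estim}

In this section, we observe a point cloud $Y_1,\dots,Y_n\in\R^D$, and we are given a measurable filter $\hf:\R^D\to\Z$. This filter is either fixed or estimated on an independent sample.

\subsection{A Mapper-based estimator}

\paragraph{Model.} A \emph{model} consists of a space $\X$, a probability measure $P$ on $\X$, a filter $f:\X\to\Z$ and a family $(\nu_x)_{x\in\X}$ of laws on $\R^D$. The observations are generated by drawing $X_i\sim P$ and then $Y_i\sim\nu_{X_i}$, independently for each $i$. The $X_i$ are \emph{not} observed, so the data are i.i.d.\ with law $Q=\int\nu_x\,dP(x)$. The whole model is unknown, and the target is $\reeb_f(\X)$.

One may think of $\X$ as the Reeb space itself, and of $\nu_x$ as the noisy version of the level set component that $x$ represents. Indeed, suppose that the noiseless points form a compact set $\mathcal M$, with a continuous surjection $\pi:\mathcal M\to\X$ whose fibers are connected. Then $\reeb_{f\circ\pi}(\mathcal M)$ is homeomorphic to $\reeb_f(\X)$, whatever the dimension of $\mathcal M$.

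Let $a,r\in(0,1]$, $c\ge1$ and $b,\rho,\delta>0$. We write $\nu_x^+=\nu_x*\Nor_D$ for the law obtained by doubling the variance of the noise. A model is \emph{admissible} if it satisfies the following assumptions.
\begin{itemize}
\item \textbf{(H1) Latent Space Assumption.} The metric space $\X$ is compact and locally path-connected, and $P(B(x,u))\ge\min\{1,au^b\}$ for all $x\in\X$ and $u>0$.
\item \textbf{(H2) Generative Assumption.} One has $\nu_x\in\G(D,L)$ and $\TV(\nu_x,\nu_{x'})\le c\,d_\X(x,x')$ for all $x,x'\in\X$.
\item \textbf{(H3) Filter Assumption.} The map $f$ is $1$-Lipschitz, and $\nu_x^+\{y:d_\Z(\hf(y),f(x))>r\}\le\delta$ for all $x\in\X$.
\item \textbf{(H4) Separation Assumption.} If $d_\Z(f(x),f(x'))\le20r$ and $d_f(x,x')>\rho$, then $\TV(\nu_x^+,\nu_{x'}^+)\ge1-\delta$.
\end{itemize}
The last assumption says that two branches of the Reeb space above the same filter values could be told apart by someone who knew their laws. It says nothing about the form of the test.

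\paragraph{Estimator.} For a parameter $\tau>0$, fix a shortest list of admissible models such that the law $Q$ of every admissible model is within $\tau$ of the law of a listed one, in total variation. Select a model $(\X',P',f',\nu')$ from this list with Proposition~\ref{prop:select}. Our estimator is
$$\mapper_n=\mapper_{f',\U}(\X'),$$
where $\U$ is an open cover of $f'(\X')$ by sets of diameter at most $r$.

\subsection{Risk bound and parameter calibration}

We calibrate the estimator with
\begin{equation}\label{eq:param}
h=\min\Big\{r,\frac1{10c}\Big\},\qquad m_0=ah^b,\qquad M_0=\frac{2^b}{m_0},\qquad \tau=\frac{m_0}{300L^2M_0}.
\end{equation}

\begin{theorem}\label{th:main}
There is a constant $K$, depending only on $a$ and $b$, with the following property. Assume that $\delta\le(r/(2Lc))^K$, let $\beta\in(0,1)$, and let
$$n\ge\exp\Big(KL^2\log^4\frac{DLc}{r}\Big)\,\log\frac2\beta .$$
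Then, under assumptions {\rm(H1)--(H4)}, with probability at least $1-\beta$,
$$\dgh\big(\mapper_n,\reeb_f(\X)\big)\le\rho+16r .$$
\end{theorem}

The proof is in Appendix~\ref{app:main}. The exponent $b$ describes the latent space and not the data. The sample size remains quasi-polynomial when $c$ and $1/r$ are polynomial in $D$ and $L$ is polylogarithmic.

\paragraph{Checking the assumptions.} The law $\nu_x^+$ is the image of a standard Gaussian law by a $\sqrt{L^2+2}$-Lipschitz map, so Gaussian concentration applies to it. If $\hf:\R^D\to\R^p$ is $\lambda$-Lipschitz, as are PCA filters, and if $f(x)=\int\hf\,d\nu_x^+$, then the tail condition of (H3) holds as soon as
$$r\ge\lambda\sqrt{L^2+2}\,\big(\sqrt p+\sqrt{2\log(1/\delta)}\big).$$
Similarly, the conclusion of (H4) holds when the means of some $1$-Lipschitz function under $\nu_x^+$ and $\nu_{x'}^+$ differ by $2\sqrt{2(L^2+2)\log(2/\delta)}$. Neither quantity depends on $D$, although two independent points of one cluster are at distance at least of order $\sqrt D$.

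\paragraph{Resolution.} The error $\rho+16r$ is set by the noise and does not vanish as $n$ grows. Some condition like (H4) is needed even with infinitely many observations. For instance, the equal mixture of $N(e_1,2I)$ and $N(-e_1,2I)$ belongs to $\G(D,L)$ for an absolute constant $L$, so it can be read as one cluster or as two.

\subsection{Entropy control}

The length of the list is governed by the following result, which is the core of this article.

\begin{theorem}\label{th:entropy}
There is an absolute constant $C$ such that, for every $\tau\in(0,1/2]$, the class $\G(D,L)$ is covered by $N(\tau)$ total variation balls of radius $\tau$ centered in $\G(D,L)$, with
$$\log N(\tau)\le D^{\,CL^2\log^3(DL/\tau)}.$$
Consequently, every law in $\G(D,L)$ can be estimated within $5\tau$ in total variation, with probability at least $1-\beta$, from $\tau^{-2}(\log N(\tau)+\log(2/\beta))$ observations.
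\end{theorem}

The proof is in Appendix~\ref{app:entropy}. The class of $L$-Lipschitz maps has exponential entropy in the uniform norm, so it is not enough to approximate $T$ uniformly. We show instead that the law of $T(\xi)+Z$ is determined by the \emph{joint} moments of $(\xi,T(\xi))$ of polylogarithmic order. These moments cannot be observed, but they can be counted.

There are two steps. First, we reveal all of $\xi$ except for a small independent Gaussian component. The conditional law of $T(\xi)$ then has a small Poincar\'e constant. We prove that the optimal denoiser of such a law is exponentially close to a polynomial, and deduce that its noisy version is determined by few moments. Second, these conditional moments are smooth functions of the revealed variable, so few Hermite coefficients describe them.

\paragraph{Earlier ideas.} Low-degree approximation under Gaussian smoothing goes back to~\cite{KOS}, and polynomial denoisers are used to learn Gaussian mixtures in~\cite{CKS,GKL}. Comparison of noisy laws through moments is a standard method~\cite{WuYang}. Iterating the Poincar\'e inequality along successive derivatives appears in~\cite{KSS,LiuLi}. The case $k=0$ of Lemma~\ref{lem:denoise} below is a known bound on the maximal correlation under the heat flow, see~\cite{KO}.

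\subsection{Lower bound}

A polynomial number of observations does not suffice, even for counting connected components.

\begin{theorem}\label{th:lower}
Let $a=1/2$, $b=c=1$ and $L=3$, let $\hf$ be constant, and fix $r\in(0,1]$, $\rho>0$ and $\delta\in(0,1)$. There is an absolute constant $c_0>0$ such that the following holds for all large $D$. Any procedure that uses $n\le\exp(c_0\log^2D)$ observations to decide whether $\reeb_f(\X)$ has one point or two errs with probability at least $1/3$ on some admissible model.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. The two clusters in this construction are the graphs of $g$ and $-g$, where $g$ is a random polynomial map of degree of order $\log D$.

\section{Application to conditional probability distributions}\label{sec:cond}

In this section, we turn to the setting of~\cite[Section~4.2]{CM}. The pairs $(X_i,Y_i)$ are now both observed, together with the distances between the $X_i$. The filter is the conditional law $\nu:x\mapsto\nu_x$ itself, and we see one realization of it at each sample point. The codomain $\Z$ is the space of probability measures on $\R^D$, and $d_\Z$ is either $\TV$ or the Prokhorov metric. In both cases $d_\Z\le\TV$. Assumptions (H3) and (H4) are replaced by the following one.
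\begin{itemize}
\item \textbf{(H5) Connectivity Assumption.} There is $u_0>0$ such that any two points of $\X$ at distance $u\le u_0$ are joined by a path of diameter at most $2u$.
\end{itemize}
A compact submanifold with the Euclidean distance satisfies it with $u_0$ equal to the reach~\cite{BLW}.

\paragraph{Estimator.} Fix $\varepsilon>0$ and let $h=\varepsilon/c$. For each $i$, apply Proposition~\ref{prop:select} to the centers given by Theorem~\ref{th:entropy} at radius $\varepsilon$, and to the responses $Y_j$ such that $d_\X(X_i,X_j)\le h$. Call the result $\hat\nu_i$. Join two sample points when they are at distance at most $3h$. Let $\mapper_n^{\rm cond}$ be the Mapper of this graph for the filter $X_i\mapsto\hat\nu_i$ and the cover by the balls $B(\hat\nu_i,21\varepsilon)$, where each node is labeled by the center of its ball.

\begin{theorem}\label{th:cond}
Assume {\rm(H5)}, {\rm(H1)} and {\rm(H2)}, and let $\varepsilon\le\min\{1/2,cu_0/3\}$. There is a constant $K$, depending only on $a$ and $b$, such that if $n\ge\exp(KL^2\log^4(DLc/\varepsilon))\log(2/\beta)$, then, with probability at least $1-\beta$,
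$$\dgh\big(\mapper_n^{\rm cond},\reeb_\nu(\X)\big)\le36\,\varepsilon .$$
\end{theorem}

The proof is in Appendix~\ref{app:cond}. Here $\varepsilon$ is arbitrarily small, and the conditional law does not have to be reduced to a mean or a histogram.

\section{Conclusion and future directions}\label{sec:conc}

We showed that, for Lipschitz generative data with Gaussian noise, the sample complexity of Reeb space inference lies between $\exp(\Omega(\log^2D))$ and $\exp(O(\log^4D))$. We did not determine the exact power of the logarithm. Our estimators need the parameters of the model class, and it would be useful to make them adaptive. The proofs use the Gaussian form of the noise in an essential way, and we do not know which other noise laws can be handled. Finally, one would like conditions under which the clustering step can be carried out in quasi-polynomial time.

\appendix

\section{Proofs}\label{app}

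\subsection{Proof of Theorem~\ref{th:entropy}}\label{app:entropy}

We say that a law $\alpha$ on $\R^D$ is \emph{$\eta$-Poincar\'e} if it has finite moments of all orders and $\Var_\alpha(\phi)\le\eta\int|\nabla\phi|^2d\alpha$ for all smooth $\phi\in L^2(\alpha)$. By the Gaussian Poincar\'e inequality, the image of a standard Gaussian law by a $\lambda$-Lipschitz map is $\lambda^2$-Poincar\'e. Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. Tensors carry the Hilbert-Schmidt norm. The $H_\kappa$ are the orthonormal Hermite polynomials, and $|\kappa|$ is the total degree of a multi-index.\\

\textbf{Approximation Lemmata.} The first lemma shows that posterior means are almost polynomials.

\begin{lemma}\label{lem:denoise}
Let $V$ have an $\eta$-Poincar\'e law $\alpha$, let $Y=V+Z$ with $Z\sim\Nor_D$ independent of $V$, and assume that $\eta(k+1)<1$. Let $\phi\in L^2(\alpha)$, and let $R(Y)$ be the orthogonal projection of $\phi(V)$ on $\{q(Y):q\in\mathcal P_k\}$. Then
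$$\E\big(\E[\phi(V)\mid Y]-R(Y)\big)^2\le(k+1)!\,\eta^{k+1}\,\Var\,\phi(V).$$
\end{lemma}

\begin{proof}
Let $g(Y)=\E[\phi(V)\mid Y]-R(Y)$. It is orthogonal to all polynomials in $Y$ of degree at most $k$. Set $\psi(v)=\E\,g(v+Z)$.

For $\alpha$-almost every $v$, the function $g(v+\cdot)$ is in $L^2(\Nor_D)$. Fixing one such $v_0$, the formula $\psi(v)=\E[g(v_0+Z)e^{\langle v-v_0,Z\rangle-|v-v_0|^2/2}]$ shows that $\psi$ is finite and smooth on $\R^D$. By Gaussian integration by parts, the Hermite coefficients of $g(v+\cdot)$ are the normalized derivatives of $\psi$ at $v$. With $e_j=\E|\nabla^j\psi(V)|^2/j!$, Parseval's identity therefore gives
\begin{equation}\label{eq:parseval}
\sum_{j\ge0}e_j=\E\,g(Y)^2 .
\end{equation}
Let $l\le k$ and $q\in\mathcal P_l$. Gaussian smoothing is a bijection of $\mathcal P_l$, so $q(v)=\E\,\tilde q(v+Z)$ for some $\tilde q\in\mathcal P_l$. Applying Parseval's identity conditionally on $V$, we get
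\begin{equation}\label{eq:orth}
0=\E[g(Y)\tilde q(Y)]=\sum_{j=0}^l\frac1{j!}\,\E\langle\nabla^j\psi(V),\nabla^jq(V)\rangle .
\end{equation}
We choose $q$ so that $\E\,\nabla^j(\psi-q)(V)=0$ for $j=0,\dots,l$. This triangular system is solved from the top degree down. We apply the Poincar\'e inequality entrywise to $\nabla^j(\psi-q)$, then to $\nabla^{j+1}(\psi-q)$, and so on up to order $l$. Since $\nabla^{l+1}q=0$, we obtain, with $\theta_l=\eta(l+1)<1$,
$$\frac1{j!}\,\E|\nabla^j(\psi-q)(V)|^2\le\eta^{l+1-j}\,\frac{(l+1)!}{j!}\,e_{l+1}\le\theta_l^{\,l+1-j}e_{l+1}.$$
Let $E_l=e_0+\dots+e_l$. By~\eqref{eq:orth} and the Cauchy-Schwarz inequality,
$$E_l=\sum_{j=0}^l\frac1{j!}\,\E\langle\nabla^j\psi(V),\nabla^j(\psi-q)(V)\rangle\le\sqrt{E_l}\,\sqrt{\frac{\theta_l}{1-\theta_l}\,e_{l+1}} .$$
Hence $(1-\theta_l)E_l\le\theta_le_{l+1}$, that is, $E_l\le\theta_lE_{l+1}$. Chaining these inequalities for $l=0,\dots,k$ and using~\eqref{eq:parseval},
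$$\E\,\psi(V)^2=E_0\le(k+1)!\,\eta^{k+1}\,\E\,g(Y)^2 .$$
Finally, $\E\,g(Y)^2=\E[g(Y)(\phi(V)-\E\phi(V))]=\E[\psi(V)(\phi(V)-\E\phi(V))]$. The Cauchy-Schwarz inequality and the previous bound give the result.
\end{proof}

The second lemma turns this into a comparison of noisy laws.

\begin{lemma}\label{lem:moments}
Let $k\ge1$ and $B\ge D+k$. Let $\alpha$ and $\alpha'$ be $\frac1{4(k+1)}$-Poincar\'e laws under which $|v|^2$ has mean at most $B^2$, and let $\mu=\max_{|\iota|\le2k}|\int v^\iota\,d(\alpha-\alpha')|$. Then, for an absolute constant $C_0$,
$$\TV(\alpha*\Nor_D,\alpha'*\Nor_D)^2\le D\,4^{-k}+B^{C_0k}\mu .$$
\end{lemma}

\begin{proof}
Let $\omega$ be a fair coin, let $V$ have law $\alpha$ or $\alpha'$ according to $\omega$, and let $Y_s=\sqrt s\,V+Z$. Write $\mmse(s)=\E|V-\E[V\mid Y_s]|^2$, and let $\mmse_\alpha(s)$ and $\mmse_{\alpha'}(s)$ be the same quantity for $V\sim\alpha$ and $V\sim\alpha'$. For a signal with finite second moment, the mutual information satisfies $I(V;Y_1)=\frac12\int_0^1\mmse(s)\,ds$~\cite{GSV}. Moreover $I(\omega;Y_1)=I(V;Y_1)-I(V;Y_1\mid\omega)$. Pinsker's inequality thus gives
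\begin{equation}\label{eq:immse}
\TV(\alpha*\Nor_D,\alpha'*\Nor_D)^2\le2I(\omega;Y_1)=\int_0^1\Big(\mmse(s)-\frac{\mmse_\alpha(s)+\mmse_{\alpha'}(s)}2\Big)ds .
\end{equation}
Fix $s\in(0,1]$. Let $R\in(\mathcal P_k)^D$ be the best predictor of $V$ from $Y_s$ under $\alpha$, and let $F(v)=\E|v-R(\sqrt s\,v+Z)|^2$. Lemma~\ref{lem:denoise}, applied to the signal $\sqrt s\,V$ and to each coordinate of $V$, yields
$$\int F\,d\alpha\le\mmse_\alpha(s)+D\,4^{-k}.$$

We now bound the coefficients of the polynomial $F$, which has degree at most $2k$. Let $\|\cdot\|_1$ be the sum of the absolute values of the coefficients in the monomial basis. This norm is submultiplicative. Since $R$ is a projection, $\E_\alpha|R(Y_s)|^2\le B^2$. By Markov's inequality, there is a point $v_0$ with $|v_0|\le2B$ and $\E|R(\sqrt s\,v_0+Z)|^2\le4B^2$. Each coordinate of $R$ is thus a combination of at most $(D+1)^k$ polynomials $H_\kappa(\cdot-\sqrt s\,v_0)$, with coefficients at most $2B$ in absolute value. The monic Hermite polynomial of degree $j$ is $y\mapsto\E(y+\mathrm iG)^j$ with $G\sim\Nor_1$, so these polynomials have norm at most $(1+2B+\sqrt k)^k$. Gaussian moments of order at most $2k$ are bounded by $(2k)^k$. It follows that $\|F\|_1\le B^{C_0k}$.

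Using $R$ as a predictor under the mixture, we get
$$\mmse(s)\le\frac12\int F\,d(\alpha+\alpha')\le\mmse_\alpha(s)+D\,4^{-k}+B^{C_0k}\mu .$$
The same bound holds with $\alpha'$ in place of $\alpha$. We average the two bounds and insert them in~\eqref{eq:immse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
Let $\ell=\log(DL/\tau)\ge1$, and set
$$k=\Big\lceil\log_2\frac{4\sqrt D}\tau\Big\rceil,\qquad\eta=\frac1{4L^2(k+1)},\qquad B_0=D+k+L\sqrt{2D+4k},\qquad B=B_0\sqrt{8/\tau}.$$
Then $k=O(\ell)$ and $\log B=O(\ell)$, with absolute constants. For every map $T$ in the definition of $\G$, we have $|T(\xi)|\le D+L|\xi|$, so the $L^{4k}$ norm of $|T(\xi)|$ is at most $B_0$. Hence $\|T^\iota\|_{L^2(\Nor_{2D})}\le B_0^{2k}$ for $|\iota|\le2k$.

Let $m\ge1$ and $\mu_0>0$, to be chosen below. Consider two maps $T,T'$ such that
\begin{equation}\label{eq:joint}
\big|\E[T(\xi)^\iota H_\kappa(\xi)]-\E[T'(\xi)^\iota H_\kappa(\xi)]\big|\le\mu_0\qquad\text{for all }|\iota|\le2k,\ |\kappa|\le m,
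\end{equation}
and let $\nu,\nu'\in\G$ be their noisy laws. Write $\xi=\sqrt{1-\eta}\,W+\sqrt\eta\,W'$ with $W,W'$ independent standard Gaussian vectors. Let $\alpha_w$ and $\alpha'_w$ be the laws of $T(\xi)$ and $T'(\xi)$ given $W=w$. They are $L\sqrt\eta$-Lipschitz images of $\Nor_{2D}$, so they are $\frac1{4(k+1)}$-Poincar\'e.

By Mehler's formula, the function $w\mapsto\int v^\iota d\alpha_w$ has Hermite coefficients $(1-\eta)^{|\kappa|/2}\,\E[T(\xi)^\iota H_\kappa(\xi)]$. We split the Hermite expansion at degree $m$. The quantity $\mu(w)=\max_{|\iota|\le2k}|\int v^\iota d(\alpha_w-\alpha'_w)|$ then satisfies
$$\E\,\mu(W)\le(D+1)^{2k}\Big((2D+1)^{m/2}\mu_0+2e^{-\eta m/2}B_0^{2k}\Big).$$
Take $m=\lceil C_1L^2\ell^3\rceil$ and $\mu_0=e^{-C_2m\ell}$. Since $\eta m$ is at least of order $C_1\ell^2$, and $k\log B=O(\ell^2)$, we can choose the absolute constants $C_1$ and $C_2$ so that $B^{C_0k}\,\E\,\mu(W)\le\tau^2/16$.

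By Markov's inequality, $\alpha_W$ and $\alpha'_W$ both have second moment at most $B^2$, except on an event of probability at most $\tau/4$. Lemma~\ref{lem:moments} and Jensen's inequality give
$$\TV(\nu,\nu')\le\E\,\TV(\alpha_W*\Nor_D,\alpha'_W*\Nor_D)\le\frac\tau4+\sqrt{D\,4^{-k}+\frac{\tau^2}{16}}\le\tau .$$

There are $J\le(D+1)^{2k}(2D+1)^m$ joint moments in~\eqref{eq:joint}, and they lie in $[-B_0^{2k},B_0^{2k}]$. We cut this cube of $\R^J$ into cells of side $\mu_0$, and we pick one map in each cell that contains the moments of some map. The corresponding laws are the required centers, and
$$\log N(\tau)\le J\log\big(1+2B_0^{2k}/\mu_0\big)\le D^{\,CL^2\ell^3}.$$
The last statement of the theorem follows from Proposition~\ref{prop:select}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

We use the parameters of~\eqref{eq:param}. By (H1), for $u\le2$, a set of points of $\X$ at mutual distances greater than $u$ has at most $(2/u)^b/a$ elements. In particular, $\X$ has an $h$-net with at most $M_0$ points, and every ball of radius $h$ has mass at least $m_0$. On such a ball, $f$ is within $r$ of its value at the center, and $\nu_x^+$ is within $1/10$ of its value at the center in total variation.

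Let $M_1=(2c/\tau)^b/a$. For $K$ large enough, the hypothesis on $\delta$ gives $\delta\le\tau/M_1\le\tau$.\\

\textbf{Preliminary results.} We first show that a single law of $\G$ cannot be split by a set that is insensitive to the noise.

\begin{lemma}\label{lem:gap}
Let $Y\sim\nu\in\G$, and let $Y'=Y+Z'$ and $Y''=Y+Z''$, where $Z',Z''\sim\Nor_D$ and $Y$ are independent. Let $S$ be a measurable set and $p=\proba(Y'\in S)$. Then
$$\min\{p,1-p\}\le3L^2\,\proba\big(\mathbf 1_S(Y')\ne\mathbf 1_S(Y'')\big).$$
\end{lemma}

\begin{proof}
Let $\psi(y)=\proba(y+Z'\in S)$. The probability on the right equals $2\,\E[\psi(1-\psi)(Y)]$. Since $\nabla\psi(y)=\E[(\mathbf 1_S(y+Z')-\psi(y))Z']$, Bessel's inequality gives $|\nabla\psi|^2\le\psi(1-\psi)$. The law $\nu$ is $(L^2+1)$-Poincar\'e, so
$$p(1-p)=\E[\psi(1-\psi)(Y)]+\Var\,\psi(Y)\le(L^2+2)\,\E[\psi(1-\psi)(Y)].$$
We conclude with $\min\{p,1-p\}\le2p(1-p)$ and $L\ge1$.
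\end{proof}

Next, we show that the law of the data determines the Reeb space in a stable way.

\begin{lemma}\label{lem:stab}
Let $(\X,P,f,\nu)$ and $(\X',P',f',\nu')$ be admissible models whose laws satisfy $\TV(Q,Q')\le5\tau$. Then $\dgh(\reeb_f(\X),\reeb_{f'}(\X'))\le\rho+15r$.
\end{lemma}

\begin{proof}
Given a set $S\subseteq\R^D$ and a point $x$ of $\X$, let $p_x=\nu_x^+(S)$ and $\bar p_x=\min\{p_x,1-p_x\}$. We say that $x$ is \emph{inside} $S$ if $p_x>1/2$, and \emph{outside} $S$ otherwise. We use the same notation for the points of $\X'$.

\medskip\textbf{Cuts.} Fix an $h$-net of $\X$ with at most $M_0$ points. Let $v$ be one of them, let $z=f(v)$, and let $A=f^{-1}(B(z,10r))$. Let $\mathcal C\subseteq A$ be the set of points that can be reached from $v$ by a finite chain in $A$ whose steps satisfy $d_f\le\rho$. By (H4), $\TV(\nu_x^+,\nu_y^+)\ge1-\delta$ whenever $x\in\mathcal C$ and $y\in A\setminus\mathcal C$.

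Choose a $(\tau/c)$-net of $A$ with at most $M_1$ points. Since $\tau<1-\delta$, a point of $A$ and a net point within $\tau/c$ of it are either both in $\mathcal C$ or both not in $\mathcal C$. For net points $x\in\mathcal C$ and $y\notin\mathcal C$, take a set $S_{xy}$ with $\nu_x^+(S_{xy})\ge1-\delta$ and $\nu_y^+(S_{xy})\le\delta$. Let $S=\bigcup_x\bigcap_yS_{xy}$. A union bound and the inequality $M_1\delta\le\tau$ give
\begin{equation}\label{eq:cut}
p_x\ge1-2\tau\ \text{ on }\mathcal C,\qquad p_x\le2\tau\ \text{ on }A\setminus\mathcal C .
\end{equation}
We call $(z,S)$ the \emph{cut} of $v$. We define the cuts of $\X'$ in the same way.

\medskip\textbf{A cut of $\X$ also cuts $\X'$.} With the notation of Lemma~\ref{lem:gap}, consider the event
$$\big\{\hf(Y')\in B(z,9r)\ \text{ and }\ \mathbf 1_S(Y')\ne\mathbf 1_S(Y'')\big\}.$$
When $Y\sim\nu_x$, its probability is at most $4\tau$ if $x\in A$, by~\eqref{eq:cut}, and at most $\delta$ otherwise, by (H3). Its probability is therefore at most $4\tau$ when $Y\sim Q$, and at most $9\tau$ when $Y\sim Q'$. If $f'(x')\in B(z,8r)$ and $Y\sim\nu'_{x'}$, then $\hf(Y')\in B(z,9r)$ except with probability $\delta\le\tau$. Lemma~\ref{lem:gap} thus yields
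\begin{equation}\label{eq:avg}
\int_{\{f'\in B(z,8r)\}}\bar p_{x'}\,dP'(x')\le30L^2\tau\le\frac{m_0}{10}.
\end{equation}
If $f'(x')\in B(z,7r)$, the ball $B(x',h)$ lies in this domain of integration and has mass at least $m_0$. It then contains a point $u'$ with $\bar p_{u'}\le1/10$. Hence
\begin{equation}\label{eq:firm}
\bar p_{x'}\le1/5\qquad\text{whenever }f'(x')\in B(z,7r).
\end{equation}

\medskip\textbf{Correspondence.} Couple $X\sim P$ and $\tilde Y\sim\nu_X^+$ with their counterparts $X'$ and $\tilde Y'$ in the second model, so that $\proba(\tilde Y\ne\tilde Y')\le5\tau$. We call an outcome \emph{good} if the following conditions hold:
\begin{itemize}
\item $\tilde Y=\tilde Y'$, and $\hf(\tilde Y)$ is within $r$ of both $f(X)$ and $f'(X')$;
\item for each cut $(z,S)$ of $\X$, if $f(X)\in B(z,10r)$, then $X$ is inside $S$ exactly when $\tilde Y\in S$;
\item for each cut $(z,S)$ of $\X$, if $f'(X')\in B(z,8r)$, then $X'$ is inside $S$ exactly when $\tilde Y'\in S$;
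\item the last two conditions also hold with the roles of the models exchanged.
\end{itemize}
By (H3), \eqref{eq:cut} and~\eqref{eq:avg}, the outcomes that are not good have probability at most
$$7\tau+2M_0(2\tau+30L^2\tau)\le71L^2M_0\tau<m_0 .$$
Write $x\sim x'$ if some good outcome has $X\in B(x,h)$ and $X'\in B(x',h)$. Balls of radius $h$ have mass at least $m_0$, so every point of $\X$ and of $\X'$ has a partner. Partners satisfy $d_\Z(f(x),f'(x'))\le4r$. They also satisfy the following property.
\begin{quote}
$(*)$ If $x\sim x'$, if $(z,S)$ is a cut of $\X$, and if $f'(x')\in B(z,6r)$, then $x$ and $x'$ are on the same side of $S$.
\end{quote}
Indeed, let $(X,X')$ be a good outcome for this pair. Then $f'(X')\in B(z,7r)$ and $f(X)\in B(z,9r)$, so $X$ and $X'$ are on the same side. The points $x$ and $X$ lie in $A$ and satisfy $|p_x-p_X|\le1/10$, so they are on the same side by~\eqref{eq:cut}. The same holds for $x'$ and $X'$ by~\eqref{eq:firm}.

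\medskip\textbf{Distortion.} Let $x\sim x'$ and $y\sim y'$, and let $\gamma'$ be a path from $x'$ to $y'$. Subdivide it at points $x'=u'_0,\dots,u'_q=y'$, so that $f'$ has diameter at most $r$ on each arc. Choose partners $u_i\sim u'_i$, with $u_0=x$ and $u_q=y$.

Fix $i<q$. Let $v$ be a net point within $h$ of $u_i$, and let $(z,S)$ be its cut. Then $d_\Z(z,f'(u'_i))\le5r$, so $f'$ maps the arc from $u'_i$ to $u'_{i+1}$ into $B(z,6r)$. Moreover $u_i,u_{i+1}\in A$. Since $p_{u_i}\ge p_v-1/10$, the point $u_i$ is inside $S$, and so is $u'_i$ by $(*)$. Along the arc, the function $p$ is continuous and avoids $(1/5,4/5)$ by~\eqref{eq:firm}. Hence $u'_{i+1}$ is inside $S$, and so is $u_{i+1}$ by $(*)$. By~\eqref{eq:cut}, both $u_i$ and $u_{i+1}$ belong to $\mathcal C$.

For every $t>0$, they are thus joined by a path on which $f$ stays in $B(z,10r+\rho+t)$, and so within $15r+\rho+t$ of $f'(\gamma')$. Concatenating these paths gives
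$$d_f(x,y)\le\diam\,f'(\gamma')+2(15r+\rho+t).$$
We take the infimum over $\gamma'$ and $t$, and then exchange the two models. The distortion of $\sim$ is at most $2(15r+\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We bound the length $N$ of the list. Any admissible $\X$ has a partition into at most $M=\lfloor(12c/\tau)^b/a\rfloor$ cells of radius at most $\tau/(6c)$. We modify $Q$ in three steps. We replace each $\nu_x$ by the law at the center of its cell. We replace this law by one of the $N(\tau/6)$ centers of Theorem~\ref{th:entropy}. Finally, we round the weights of the cells to multiples of $1/\lceil6M/\tau\rceil$ that sum to one. Each step changes $Q$ by at most $\tau/6$.

The admissible laws are therefore covered by at most $(N(\tau/6)\cdot8M/\tau)^M$ balls of radius $\tau/2$. Picking one admissible model in each ball that contains one, we get
$$\log N\le M\big(\log N(\tau/6)+\log(8M/\tau)\big).$$
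By~\eqref{eq:param}, both $M$ and $1/\tau$ are bounded by a power of $2Lc/r$ that depends only on $a$ and $b$. For $K$ large enough, the hypothesis on $n$ thus implies $2N^2e^{-2n\tau^2}\le\beta$. By Proposition~\ref{prop:select}, the selected model satisfies $\TV(Q,Q')\le5\tau$ with probability at least $1-\beta$. Lemma~\ref{lem:stab} and Proposition~\ref{prop:mapper} conclude the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}

Let $d=\lfloor D/3\rfloor$, $k=\lfloor(\log d)/10\rfloor$ and $\epsilon=k^{-2}$. Limits are taken as $D\to\infty$. With $\Phi$ the Gaussian distribution function, let
$$u(\xi)=\big(\cos2\pi\Phi(\xi_j),\ \sin2\pi\Phi(\xi_j)\big)_{j\le d}\in\R^{2d}.$$
This map is $\sqrt{2\pi}$-Lipschitz, its norm is $\sqrt d$, and its $d$ angles are independent and uniform. Let $A$ be a $d\times(2d)^k$ matrix with independent standard Gaussian entries, and set
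$$g(u)=\epsilon\,A\,(u/\sqrt d)^{\otimes k},\qquad T_\pm=(u,\pm g(u)),$$
padded with zeros to dimension $D$. Let $\nu_\pm$ be the laws of $T_\pm(\xi)+Z$. In the first model, $\X$ is a single point, with law $\nu_+$. In the second, $\X$ consists of two points at distance one, with equal masses and laws $\nu_+$ and $\nu_-$. In both, $f$ is the constant $\hf$. The Reeb spaces have one point and two points respectively.

\medskip\textbf{Admissibility.} Let $\|A\|$ be the supremum of $\langle w_0,A(w_1\otimes\dots\otimes w_k)\rangle$ over unit vectors. It is at most twice the maximum over $\frac1{2(k+1)}$-nets of the spheres, and there are at most $(4k+5)^{2d(k+1)}$ tuples of net points. Hence $\|A\|=O(\sqrt{dk\log k})$ with probability $1-o(1)$. On the ball of radius $\sqrt d$, the Lipschitz constant of $g$ is then at most $\epsilon k\|A\|/\sqrt d=o(1)$, and $|g|\le\sqrt d$. So $\nu_\pm\in\G(D,3)$.

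It remains to check (H4). A sample from $\nu_\pm^+$ has blocks $y_1=u+\sqrt2Z_1$ and $y_2=\pm g(u)+\sqrt2Z_2$. Let $u'=\sqrt d\,y_1/|y_1|$. By the law of large numbers, $t=\langle u,u'\rangle/d$ tends to $1/\sqrt5>1/3$ in probability. Given $u$ and $u'$, the statistic $\langle g(u'),y_2\rangle$ is a sum of $d$ independent terms, with mean $\pm\epsilon^2t^k$ and variance at most $9\epsilon^2$. When $t\ge1/3$, Chebyshev's inequality bounds the probability that it has the wrong sign by $9k^49^k/d=o(1)$. This probability is averaged over $A$. By Markov's inequality, $\TV(\nu_+^+,\nu_-^+)\ge1-\delta$ for all $A$ outside a set of probability $o(1)$. Both models are thus admissible with probability $1-o(1)$.

\medskip\textbf{Indistinguishability.} Let $n\le d^{k/4}$. Condition on the latent points $u_1,\dots,u_n$ and on the signs $s_1,\dots,s_n$, which are all $+1$ in the first model. After averaging over $A$, the second blocks of the observations are independent of the other coordinates. They form $d$ independent centered Gaussian vectors of $\R^n$ with covariance
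$$I+\epsilon^2(s_is_j\Gamma_{ij})_{i,j},\qquad\Gamma_{ij}=(\langle u_i,u_j\rangle/d)^k .$$
We compare this covariance with $(1+\epsilon^2)I$. The eigenvalues $\lambda$ of the ratio are at least $1/2$, so $\lambda-1-\log\lambda\le(\lambda-1)^2$. The Kullback-Leibler divergence is therefore at most $\frac d2\sum_{i\ne j}\Gamma_{ij}^2$.

For $i\ne j$, the product $\langle u_i,u_j\rangle$ is a sum of $d$ independent symmetric variables bounded by one. Hence $\E\,\Gamma_{ij}^2\le(2k/d)^k$, and the expected divergence is at most $d^{1-k/2}(2k)^k=o(1)$. By Pinsker's inequality, the two averaged laws of the sample are within $o(1)$ of one and the same law. The two averaged error probabilities of any procedure thus sum to at least $1-o(1)$. Discarding the matrices $A$ for which a model is not admissible costs another $o(1)$. Since $d^{k/4}\ge\exp(c_0\log^2D)$ for large $D$, the theorem follows. \qed

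\subsection{Proof of Theorem~\ref{th:cond}}\label{app:cond}

Here $h=\varepsilon/c$. Take an $(h/2)$-net of $\X$ with at most $(4/h)^b/a$ points. Every ball of radius $h$ contains a ball of radius $h/2$ centered in the net. By Chernoff's bound, with probability at least $1-\beta/2$, every ball of radius $h$ then contains at least $na(h/2)^b/2$ sample points.

Condition on the $X_j$. The responses used for $\hat\nu_i$ are independent, and their average law is within $\varepsilon$ of $\nu_{X_i}$, hence within $2\varepsilon$ of one of the centers. We apply Proposition~\ref{prop:select} with $\tau=\varepsilon$, Theorem~\ref{th:entropy}, and a union bound over $i$. For $K$ large enough, with overall probability at least $1-\beta$,
$$\TV(\hat\nu_i,\nu_{X_i})\le6\varepsilon+2\varepsilon+\varepsilon=9\varepsilon\qquad\text{for all }i .$$
On this event, adjacent sample points satisfy $d_\Z(\hat\nu_i,\hat\nu_j)\le21\varepsilon$. Let $v_i$ be the node that contains $X_i$ and comes from the ball centered at $\hat\nu_i$. It contains all the neighbors of $X_i$.

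Relate $x\in\X$ to a node $v$ if $v$ contains a sample point within $h$ of $x$, which we call a witness. This is a correspondence, and related pairs satisfy $d_\Z(\nu_x,z_v)\le31\varepsilon$. Let $(x,v)$ and $(x',v')$ be related pairs.

Let $\gamma$ be a path from $x$ to $x'$. Choose points along $\gamma$ at consecutive distances at most $h$, and sample points $X_{i_0},\dots,X_{i_q}$ within $h$ of them, starting and ending with the two witnesses. Consecutive sample points are equal or adjacent. Hence $v,v_{i_0},\dots,v_{i_q},v'$ is a walk, and its labels are within $31\varepsilon$ of $\nu(\gamma)$.

Conversely, a walk from $v$ to $v'$ gives a walk in the graph between the two witnesses, all of whose vertices lie in nodes of the original walk. By (H5), we can replace each of its edges by a path of diameter at most $6h$, and join $x$ and $x'$ to their witnesses in the same way. Along the resulting path, $\nu$ stays within $6\varepsilon+9\varepsilon+21\varepsilon=36\varepsilon$ of the labels of the walk.

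The distortion of the correspondence is thus at most $72\varepsilon$, which proves the theorem. \qed

\end{document}
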